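\documentclass[12pt]{report}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[chapter]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Ex}[Th]{Example}
\newtheorem{Rem}[Th]{Remark}

\begin{document}

\title{Conormal bundles and Euler characteristic of sections of spherical orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\chapter{Introduction}

Take a Laurent polynomial in $n$ variables with Newton polyhedron $\Delta$ and generic coefficients. By a theorem of Bernstein (cf.\ \cite{Kh}), its zero set in $(\C^*)^n$ has Euler characteristic $(-1)^{n+1}n!\,\mathrm{Vol}(\Delta)$. This can be read as a statement about an orbit. If the exponents generate $\Z^n$ and the origin is interior to $\Delta$, the monomials embed the torus in some $\C^N$ as a closed orbit. The zero set becomes a hyperplane section, and $n!\,\mathrm{Vol}(\Delta)$ is the degree of the orbit by Kouchnirenko's theorem \cite{Ko}.

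Kaveh \cite{Ka} extended this relation between Euler characteristic and degree to linear actions whose generic orbits are closed and spherical. Our purpose is to give a short and elementary proof of his theorem.

Throughout, $G$ is a connected complex reductive group acting linearly on $V=\C^N$. An orbit is \textit{spherical} if a Borel subgroup of $G$ has a dense orbit in it, and \textit{generic} means outside a proper Zariski closed subset. We write $\mu(X,f)$ for the number of critical points of $f$ on $X$.

\begin{Th}\label{degree}
Suppose $X\subset V$ is a closed spherical orbit whose dimension $d$ is maximal among the orbits in $V$. Then $\mu(X,f)=\deg(X)$ for generic $f\in V^*$.
\end{Th}

\begin{Cor}[the main theorem]\label{main}
For such an orbit $X$, for generic $f\in V^*$, and for every $c\in\C$ other than the finitely many critical values of $f_{|X}$,
$$\chi(X\cap f^{-1}(c))=\chi(X)+(-1)^{d+1}\deg(X).$$
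\end{Cor}

Generic orbits have maximal dimension, so these statements contain the main theorem of \cite{Ka}.

Here is the idea. As in \cite{Ka}, the critical points of $f$ on any orbit are cut out by one linear subspace $H_f\subset V$, and the difficulty is to show that $H_f$ and $X$ do not meet at infinity. We work in the affine cone $C\subset V$ over the points at infinity of $X$. Since $X$ is spherical, $C$ contains only countably many orbits, and each is stable under scalars. On a non-zero orbit of this kind a linear function cannot have an isolated critical point, whereas a generic linear function has only isolated ones. Hence $H_f\cap C=\{0\}$. This one fact gives the number of critical points, and it also keeps the gradient of $f$ away from zero at infinity. The gradient flow then cuts $X$ into a copy of $(X\cap f^{-1}(c))\times\R^2$ and $\deg(X)$ copies of $\R^d$.

Let us compare this with earlier work. The proof of Theorem \ref{degree} in \cite{Ka} approaches points at infinity along one-parameter subgroups, using a theorem of Brion, Luna and Vust \cite{BLV}. It also uses the finiteness of the number of Borel orbits in a spherical variety, and a computation of vector fields on the cells of projective space. The relation between $\mu$ and $\chi$ holds for every smooth closed subvariety of $\C^N$. It is obtained in \cite{Ka} from isotopy lemmas or from Palais--Smale theory. Other proofs use stratified Morse theory \cite{STV} or, most economically, the conormal bundle together with the Palais--Smale theorem \cite{MRW}. For an approach to sections of reductive groups through Chern classes, see \cite{Ki}. The proof below needs no structure theory of spherical varieties, no stratifications and no theorem on attaching cells. The textbook facts on which it rests are recalled in Sections \ref{facts} and \ref{conormal}.

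Several ingredients have known sources. The division of the problem into two parts and the subspace $H_f$ are Kaveh's. The cone $C$, and the comparison of its functions with those on $X$, come from Borho and Kraft \cite{BK}. That affine spherical varieties are multiplicity free and have finitely many orbits is classical \cite{Se,VK}; countability is enough for us and is proved directly. For cones, the intersection with a subspace such as $H_f$ is a familiar tool in the theory of hypergeometric systems, where it serves to bound the rank by the degree \cite{Kap,LSY}; see \cite{RSW} for a conormal argument in the toric case. The partition of a manifold by a gradient flow goes back to Thom \cite{Th}, and tameness to Broughton \cite{Br}. What we add is the way these are combined, and in particular the use of the cone $C$ to settle both parts of Kaveh's theorem at once.

Chapter 2 contains the topological part of the proof. Chapter 3 deals with orbits and ends with examples.

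\chapter{Morse theory}

\section{Basic definitions and facts}\label{facts}

In this chapter $X\subset\C^N$ is a smooth closed subvariety of dimension $d$, and $f$ is the restriction to $X$ of a linear functional.

\begin{Def}
We call $f$ a \textit{Morse function} if its Hessian is non-degenerate at each critical point. We call $f$ \textit{tame} if, for $x$ outside some compact subset of $X$, the Euclidean norm of $df$ on $T_xX$ is bounded below by a positive constant.
\end{Def}

A tame Morse function has finitely many critical points. By the holomorphic Morse lemma, each of them is the centre $p$ of holomorphic coordinates in which
\begin{equation}\label{morse}
f=f(p)+\tfrac12(z_1^2+\cdots+z_d^2).
\end{equation}

We will count with the Euler characteristic $\chi_c$ of cohomology with compact supports. If $A$ is closed in a locally compact Hausdorff space $Z$, then $\chi_c(Z)=\chi_c(A)+\chi_c(Z\setminus A)$ whenever the right side is defined. Also $\chi_c(Z\times\R^k)=(-1)^k\chi_c(Z)$. For a smooth complex variety, $\chi_c=\chi$ by Poincar\'e duality.

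\section{The gradient flow and the Euler characteristic of sections}

\begin{Th}\label{euler}
If $f$ is a tame Morse function on $X$ and $c$ is a regular value, then
$$\chi(X)=\chi(f^{-1}(c))+(-1)^d\mu(X,f).$$
\end{Th}

\begin{proof}
Choose $r>0$ so that the balls $|z|\le 2r$ in the charts (\ref{morse}) are compact and disjoint. Give $X$ a Hermitian metric which is the standard one in the coordinates $z$ on these balls and is induced from $\C^N$ outside a compact set. Since $X$ is closed, a trajectory of bounded speed cannot go to infinity in finite time.

Define a vector field $v$ by $df=\langle\,\cdot\,,v\rangle$, so that $df(v)=\|v\|^2$. It is bounded because $f$ is linear. By tameness, $\|v\|$ is bounded away from zero on every closed set without critical points. Put $h=\mathrm{Re}\,f$.

\textit{Regular fibres.} Suppose a segment $[c_0,c_1]\subset\C$ contains no critical value. The field $(c_1-c_0)v/\|v\|^2$ is bounded over this segment and moves $f$ with velocity $c_1-c_0$. Its time-one flow therefore maps $f^{-1}(c_0)$ diffeomorphically onto $f^{-1}(c_1)$. Using broken lines, we see that all regular fibres are diffeomorphic. Now fix a real number $m$ greater than $h(p)$ for all critical points $p$. In the same way, the flow of $iv/\|v\|^2$ gives
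$$h^{-1}(m)\cong f^{-1}(m)\times\R\cong f^{-1}(c)\times\R.$$

\textit{The open piece.} The flow $\phi_t$ of $v$ exists for all $t\in\R$, and $h$ grows along it at the rate $\|v\|^2$. Set
$$\ell(x)=\sup_t h(\phi_t(x))\in\R\cup\{\infty\}.$$
On $\{h\ge m\}$ the rate of growth has a positive lower bound. So a trajectory has $\ell=\infty$ exactly when it meets $h^{-1}(m)$, and it then does so once and transversally. Thus
$$\{\ell=\infty\}\cong h^{-1}(m)\times\R\cong f^{-1}(c)\times\R^2.$$

\textit{The cells.} Near a critical point $p$ write $z=a+ib$ with $a,b\in\R^d$. There $v=\bar z$, so $\phi_t(z)=e^ta+ie^{-t}b$. Let
$$U_p=\{|z|<r\},\qquad D_p=U_p\cap\{a=0\},\qquad W_p=\bigcup_{t\ge0}\phi_{-t}(D_p).$$
Points of $W_p$ flow to $p$ and have $\ell=h(p)$. A point of $U_p\setminus D_p$ flows to a point with $|z|=2r$ and $|b|<r$, where
$$h-h(p)=\tfrac12|z|^2-|b|^2>r^2.$$
After that it never returns to $U_p$, since $h-h(p)<r^2$ on $U_p$.

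This has two consequences. First, a trajectory which meets no $D_p$ eventually stays outside all the $U_p$, where $\|v\|$ is bounded away from zero, and so has $\ell=\infty$. Hence $\{\ell<\infty\}$ is the disjoint union of the $W_p$. Second, $D_p=U_p\cap\{\ell=h(p)\}$. Hence the sets $\phi_{-t}(D_p)$, and their union $W_p$, are open in $\{\ell=h(p)\}$. The homeomorphisms $b\mapsto\phi_{-t}(ie^{-t}b)$ from $\{|b|<e^tr\}$ onto $\phi_{-t}(D_p)$ extend one another as $t$ grows, so $W_p\cong\R^d$.

Finally, $\ell$ takes finitely many values, and the sets $\{\ell\le s\}$ are closed because $\ell$ is a supremum of continuous functions. By additivity,
$$\chi_c(X)=\chi_c(f^{-1}(c)\times\R^2)+\mu(X,f)\,\chi_c(\R^d),$$
which is the required formula.
\end{proof}

\chapter{Sections of orbits of reductive groups}

\section{Critical points on an orbit and the conormal bundle}\label{conormal}

We use the following standard facts.
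\begin{enumerate}
\item Rational $G$-modules are direct sums of irreducible ones. Moreover, $V$ has a Hermitian product for which the operators coming from the Lie algebra $\g$ of $G$ form a set closed under adjoints. (Take a product invariant under a maximal compact subgroup.)
\item For a morphism of smooth complex varieties, a generic point of the target is a regular value (Sard's theorem in algebraic form).
\item A $d$-dimensional projective variety $Z\subset\PP^N$ meets every linear subspace of codimension at most $d$. A subspace of codimension $d$ which meets $Z$ only at smooth points, and transversally, does so in $\deg(Z)$ points (cf.\ \cite{Mu}).
\end{enumerate}

For $f\in V^*$ consider the linear subspace
$$H_f=\{x\in V\mid f(\xi x)=0\text{ for all }\xi\in\g\}.$$
The tangent space to an orbit $O$ at $x$ is $\g x$, so the critical set of $f_{|O}$ is $O\cap H_f$.

\begin{Lem}\label{sard}
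Fix any orbit $O\subset V$. For generic $f$, we have $T_xO\cap H_f=0$ at every point $x\in O\cap H_f$.
\end{Lem}

\begin{proof}
The conormal bundle $\Lambda=\{(x,f)\in O\times V^*\mid f(\g x)=0\}$ has rank $N-\dim O$ over $O$, so it is smooth of dimension $N$. Its tangent vectors $(u,f')\in T_xO\times V^*$ at $(x,f)$ satisfy
$$f(\xi u)+f'(\xi x)=0\qquad\text{for all }\xi\in\g.$$
For given $u$, these equations prescribe $f'$ on $T_xO$. Their solution space thus has dimension at most $N$, and so equals the tangent space. Setting $f'=0$, we find that the differential of the projection $\Lambda\to V^*$ has kernel $T_xO\cap H_f$. As $\dim\Lambda=\dim V^*$, this kernel vanishes when $f$ is a regular value.
\end{proof}

\section{The cone at infinity of a spherical orbit}

Let $X$ be a closed spherical orbit. The top degree forms of the polynomials vanishing on $X$ span a homogeneous $G$-stable ideal $J\subset\C[V]$.

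\begin{Def}
The zero set $C\subset V$ of $J$ is the \textit{asymptotic cone} of $X$.
\end{Def}

Homogenizing the equations of $X$ shows that the points at infinity of the closure $\overline X\subset\PP^N$ lie in $\PP(C)$.

\begin{Lem}\label{cone}
The cone $C$ contains at most countably many orbits, and each of them is stable under multiplication by $\C^*$.
\end{Lem}

\begin{proof}
The ratio of two highest weight vectors of the same weight in $\C[X]$ is constant on the dense Borel orbit. So no irreducible module occurs twice in $\C[X]$. The graded algebra $S=\C[V]/J$ is the associated graded of $\C[X]$ for the filtration by degree, so by complete reducibility $S\cong\C[X]$ as a $G$-module. Decomposing each degree of $S$, we write $S$ as a direct sum of at most countably many irreducible submodules $E_j$, which are homogeneous and pairwise non-isomorphic. Every submodule of $S$ is then a sum of some of the $E_j$.

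Apply this to the ideal of $S$ vanishing on an orbit $O\subset C$. Since $S$ is Noetherian, this ideal is generated by finitely many of the $E_j$. Hence it is homogeneous, and there are only countably many possibilities for it. The ideal determines the closure of $O$, and therefore $O$ itself, because an orbit is open in its closure. This proves countability. For $t\in\C^*$ the orbit $tO$ has the same ideal as $O$, by homogeneity, so $tO=O$.
\end{proof}

\begin{Prop}\label{key}
For generic $f$, we have $H_f\cap C=\{0\}$.
\end{Prop}

\begin{proof}
Let $O\subset C$ be a non-zero orbit. It is stable under scalars, so any $x\in O\cap H_f$ would be a non-zero vector of $T_xO\cap H_f$. By Lemma \ref{sard}, $O\cap H_f$ is empty for generic $f$. There are only countably many such $O$, so the $f$ with $H_f\cap C\ne\{0\}$ form a set of measure zero. This set is Zariski closed, being the projection of a closed subset of $\PP(C)\times V^*$.
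\end{proof}

\section{Proof of the main theorem}

Now let $X$ be a closed spherical orbit of maximal dimension $d$. Choose $f$ satisfying Lemma \ref{sard} for $O=X$, as well as Proposition \ref{key}.

\begin{proof}[Proof of Theorem \ref{degree}]
Write $f=\langle\,\cdot\,,y\rangle$ using the Hermitian product of fact 1. Since $f(\xi x)=\langle x,\xi^*y\rangle$, we have $H_f=(\g y)^\perp$. By maximality of $d$, the codimension of $H_f$ is at most $d$, so $\overline{H_f}$ meets $\overline X$ in $\PP^N$. None of the common points is at infinity, by Proposition \ref{key}. At each of them $T_xX\cap H_f=0$, so the codimension is exactly $d$ and the intersection is transversal. Therefore $X\cap H_f$ has $\deg(X)$ points.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main}]
By Theorems \ref{degree} and \ref{euler}, it is enough to check that $f$ is a tame Morse function on $X$.

The derivative of $f$ along the vector field $x\mapsto\xi x$ is the linear function $f(\xi x)$. So the Hessian at a critical point $x$ sends a pair $(\xi x,u)$ of tangent vectors to $f(\xi u)$. Its kernel is $T_xX\cap H_f=0$.

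If $f$ were not tame, there would be points $x_k\in X$ with $\|x_k\|\to\infty$ such that the norm of $f$ on $T_{x_k}X$ tends to zero. We may assume that $x_k/\|x_k\|$ converges to a unit vector $w$, which lies in $C$. For each $\xi\in\g$ the vectors $\xi x_k/\|x_k\|\in T_{x_k}X$ are bounded, so in the limit $f(\xi w)=0$. Thus $w\in H_f\cap C$, contradicting Proposition \ref{key}.
\end{proof}

\section{Examples}

\begin{Ex}[the main example of \cite{Ka}]
Let $n\ge2$, and let two copies of $SL(n,\C)$ act on $n\times n$ matrices from the left and the right. The orbit $X=\{\det=1\}$ is a closed hypersurface of degree $n$. It is spherical by the Bruhat decomposition, and it has maximal dimension because $\det$ is invariant. Since $\chi(X)=0$ and $d+1=n^2$, a generic hyperplane section of $SL(n,\C)$ has Euler characteristic $(-1)^n n$.
\end{Ex}

\begin{Rem}
Sphericity was used only through the conclusion of Lemma \ref{cone}. That conclusion also holds for a regular semisimple orbit in a semisimple Lie algebra. Indeed, $C$ then consists of nilpotent elements, and the nilpotent orbits are finite in number and stable under scalars. So Theorem \ref{degree} and Corollary \ref{main} hold for these orbits too, although they are usually not spherical.
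\end{Rem}

\end{document}
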